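\documentclass[aps,prd,nofootinbib,onecolumn]{revtex4-2}
\usepackage{amsmath,amssymb}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\arcosh}{arcosh}

\begin{document}

\title{The energy price of entanglement by gravitational waves:\\
An exact sum rule and a sharp thermal threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A classical gravitational wave (GW) can entangle the two orthogonal modes of an
isotropic oscillator. This effect has been computed to second order in the
strain, for linear polarization and without dissipation. We treat the same model
to all orders, for arbitrary waveform and polarization, and find two laws that
tie the entanglement to the energy fluence $F$ of the wave. First, starting from
the ground state, the R\'enyi-2 entanglement entropy, averaged over the
orientation of the axes and integrated over the oscillator frequency, equals
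$2\pi^2GF/c^3$ exactly. Every burst therefore leaves a quantum memory, whose
total size depends only on the energy of the burst. Second, for an oscillator with
damping rate $\Gamma$, initially in equilibrium at occupation number $\bar n$,
the least fluence with which any GW can create entanglement is
$(c^3\Gamma/2\pi G)[2\bar n-\ln(1+2\bar n)]$, up to an explicit relative error
that vanishes at large quality factor. We prove the lower bound for all waveforms
and construct waves that attain it in this limit.
\end{abstract}

\maketitle

\section{Introduction}\label{Sec1}

How gravity acts on quantum matter is a question on which experiment has so far
said little. The proposals to witness entanglement between two gravitating masses
\cite{Bose,Marletto} have made entanglement one of the main tools for addressing
it. To interpret such tests, one also needs to know how much entanglement a purely
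classical gravitational field can produce.

Gravitational waves (GWs), now observed directly \cite{LIGO}, are a natural
setting for this question. Speliotopoulos noticed long ago that a GW squeezes a
two-dimensional harmonic oscillator (HO) \cite{Spel}. Nandi, Majhi, Debnath and
Kala \cite{NMDK} showed that a linearly polarized wave entangles the two
orthogonal modes of the HO. Working to second order in the strain, they found a
``quantum memory'', collapse and revival, and an effective temperature. Dutta,
Nandi and Majhi extended the second-order calculation to thermal initial states
\cite{DNM1}. Other work has turned to quantized GWs, in configurations where the
classical wave does not couple the modes and so does not entangle them
\cite{NM,DNM2,Nandi26}. For classical waves three matters remain open. The
expansion fails under sustained resonance, where the effect is largest. The fixed
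rotation of axes on which it relies exists only for linear polarization. Finally,
the oscillator is never damped.

Damping has been studied for driven oscillators in other contexts. Galve,
Pach\'on and Zueco showed that sinusoidal parametric driving sustains
entanglement when the squeezing rate exceeds the decoherence rate \cite{Galve}
(see also \cite{Martynov}). Li, Miki and Chen recently obtained a condition of
this kind for general bilinear couplings \cite{LMC}. These are conditions on the
strength of the coupling, and they do not determine how much energy the drive
must deliver. Pulse shapes have also been optimized, numerically
\cite{Stockburger} or within a given family \cite{Vendromin}.

Here we take the Hamiltonian of Ref.~\cite{NMDK} and allow any waveform and any
polarization. The entanglement is then given, to all orders, by the solution of
one scalar Riccati equation. This equation defines the nonlinear Fourier
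transform of the complex strain rate.

Two results follow. The first is a {\it sum rule}, Eq.~(\ref{sumrule}): the
entanglement, averaged over orientation and integrated over oscillator frequency,
is a universal constant times the energy fluence of the wave. One ingredient is the
classical nonlinear Plancherel identity \cite{FT,SWG,TT}. Related trace
identities were recently applied to cosmological particle production \cite{AS}.
The new step is that the orientation average turns the entanglement entropy
exactly into the integrand of that identity. The second result is an {\it energy
threshold}, Eq.~(\ref{threshold}), for a damped oscillator at finite temperature.
It is a minimum over all waveforms, polarizations and durations, and it is sharp
at large quality factor. We are not aware of either result in the literature.

\section{The model: two independent circular squeezers}\label{Sec2}

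Consider a particle of mass $m$ in an isotropic trap of frequency $\omega$, lying
in the plane transverse to a GW of long wavelength. The Hamiltonian is
\cite{Spel,NMDK}
\begin{equation}
H=\sum_{j=1,2}\Big(\frac{P_j^2}{2m}+\frac{m\omega^2X_j^2}{2}\Big)
+\frac12\sum_{j,k}\mathsf g_{jk}(X_jP_k+P_kX_j)~,\qquad
\mathsf g=\frac12\begin{pmatrix}\dot h_+&\dot h_\times\\
\dot h_\times&-\dot h_+\end{pmatrix}.
\label{H}
\end{equation}
Our $\omega$ is the $\Omega_0$ of Ref.~\cite{NMDK}. The word ``exact'' always
refers to (\ref{H}). Gravitational terms of second order in the strain are
bounded in the Appendix.

We collect the two polarizations in the complex function
\begin{equation}
q(t)=\tfrac12\big(\dot h_++i\dot h_\times\big)~.
\end{equation}
We assume only that $q$ vanishes for $t<0$ and is bounded and piecewise
continuous on finite intervals. The energy per unit area, or fluence, delivered
up to time $t$ is given by the usual expression \cite{Maggiore}
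\begin{equation}
F(t)=\frac{c^3}{16\pi G}\int_0^t\big(\dot h_+^2+\dot h_\times^2\big)\,dt'
=\frac{c^3}{4\pi G}\int_0^t|q|^2dt'~.
\label{F}
\end{equation}

Let $a_j=(m\omega X_j+iP_j)/\sqrt{2m\hbar\omega}$. The Heisenberg equations are
$\dot a_j=-i\omega a_j+\sum_k\mathsf g_{jk}a_k^\dagger$. When the polarization
changes in time, no fixed rotation diagonalizes $\mathsf g$. However, the
circular modes $b_{R}=(a_1+ia_2)/\sqrt2$ and $b_{L}=(a_1-ia_2)/\sqrt2$ always
decouple:
\begin{equation}
\dot b_R=-i\omega b_R+q\,b_R^\dagger~,\qquad
\dot b_L=-i\omega b_L+\bar q\,b_L^\dagger~.
\end{equation}
Put $d_R=b_R$, $d_L=b_L^\dagger$, $\omega_R=\omega$ and $\omega_L=-\omega$.
Both equations then take the form
\begin{equation}
\dot d_j=-i\omega_jd_j+q\,d_j^\dagger~,\qquad j=R,L~.
\label{d}
\end{equation}
So the two circular modes probe the same function $q$ at opposite frequencies.

The solution is $d_j(t)=A_jd_j(0)+B_jd_j^\dagger(0)$, where
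\begin{equation}
\dot A_j=-i\omega_jA_j+q\bar B_j~,\qquad \dot B_j=-i\omega_jB_j+q\bar A_j~,
\label{AB}
\end{equation}
with $A_j(0)=1$, $B_j(0)=0$ and $|A_j|^2-|B_j|^2=1$. The ratio $z_j=B_j/\bar A_j$
is therefore equal to $z(t,\omega_j)$, where $z(t,k)$ solves
\begin{equation}
\dot z=-2ikz+q-\bar qz^2~,\qquad z(0,k)=0~.
\label{ric}
\end{equation}
This is the Riccati form of the defocusing Zakharov--Shabat scattering problem
\cite{FT}. Without the quadratic term, $z$ would be the ordinary Fourier
transform of $q$, up to a phase. We define the squeezing parameters $r_j\ge0$ by
$|z_j|=\tanh r_j$.

\section{Entanglement to all orders}\label{Sec3}

Let the HO start in its ground state. At later times it is in a product of
centered Gaussian states of the two circular modes, with moments
\begin{equation}
N_j\equiv\langle d_jd_j^\dagger+d_j^\dagger d_j\rangle
=\frac{1+|z_j|^2}{1-|z_j|^2}~,\qquad
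M_j\equiv2\langle d_j^2\rangle=\frac{2z_j}{1-|z_j|^2}~.
\label{NM}
\end{equation}
We want the entanglement between the motions along two perpendicular axes, the
first of which makes an angle $\theta$ with $X_1$. The annihilation operator of
that axis is
\begin{equation}
a_\theta=a_1\cos\theta+a_2\sin\theta
=\frac{e^{-i\theta}b_R+e^{i\theta}b_L}{\sqrt2}~.
\end{equation}
Its moments are $N_\theta=\frac12(N_R+N_L)$ and
$M_\theta=\frac12(e^{-2i\theta}M_R+e^{2i\theta}\bar M_L)$. We normalize
covariance matrices so that the vacuum has the identity matrix. The symplectic
eigenvalue $\nu$ of the reduced state then obeys
$\nu^2=N_\theta^2-|M_\theta|^2$. Since $N_j^2-|M_j|^2=1$,
\begin{equation}
\nu^2=\tfrac12\big[1+N_RN_L-\re\big(e^{-4i\theta}M_RM_L\big)\big]~.
\end{equation}
On inserting (\ref{NM}), the numerator becomes a perfect square, and we obtain
\begin{equation}
\boxed{\ \nu=\frac{\big|1-e^{-4i\theta}z_Rz_L\big|}
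{\sqrt{(1-|z_R|^2)(1-|z_L|^2)}}\ }~.
\label{nu}
\end{equation}

A pure two-mode Gaussian state is locally equivalent to a two-mode squeezed
vacuum, so $\nu$ determines all its entanglement measures \cite{Weedbrook}. The
purity of the reduced state is $1/\nu$. The R\'enyi-2 entropy, the logarithmic
negativity and the von Neumann entropy are
\begin{equation}
S_2=\ln\nu~,\qquad E_N=\arcosh\nu~,\qquad
S=\frac{\nu+1}{2}\ln\frac{\nu+1}{2}-\frac{\nu-1}{2}\ln\frac{\nu-1}{2}~.
\label{measures}
\end{equation}
As $\theta$ varies, the numerator of (\ref{nu}) runs between
$1\mp\tanh r_R\tanh r_L$. Hence
\begin{equation}
\min_\theta E_N=|r_R-r_L|~,\qquad \max_\theta E_N=r_R+r_L~.
\label{range}
\end{equation}

Let us recover the known cases. For linear polarization $q=e^{i\psi}g(t)$, with
$\psi$ constant and $g$ real. Equation (\ref{ric}) then gives
$z_L=e^{2i\psi}\bar z_R$, so that $r_R=r_L$. The axes aligned with the
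polarization, $\theta=\psi/2$, stay unentangled, as noted in \cite{DNM2}. The
axes at $45^\circ$ to these are the ones used in Ref.~\cite{NMDK}, and for them
$\nu=(1+|z_R|^2)/(1-|z_R|^2)$. To lowest order
$|z_R|=|\int_0^tg\,e^{2i\omega t'}dt'|$, which is the quantity $|c_+|$ of that
paper. We thus reproduce its purity, $1-2|c_+|^2$. For the entropy we get
$S\simeq|c_+|^2(1-\ln|c_+|^2)$. The logarithm is contained in the unexpanded
formula of Ref.~\cite{NMDK}, but is missing from the expanded one.

For other polarizations $r_R$ and $r_L$ can differ. When they do,
Eq.~(\ref{range}) shows that the classical wave entangles {\it every} pair of
perpendicular axes.

\section{Quantum memory and the sum rule}\label{Sec4}

Let $\overline{S_2}$ denote the uniform average of $S_2$ over $\theta$. For
$|u|<1$ the average of $\ln|1-e^{-4i\theta}u|$ vanishes, as the power series of
the logarithm shows. The numerator of (\ref{nu}) therefore drops out, leaving
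\begin{equation}
\overline{S_2}(t,\omega)=-\tfrac12\ln\big(1-|z(t,\omega)|^2\big)
-\tfrac12\ln\big(1-|z(t,-\omega)|^2\big)~.
\label{avg}
\end{equation}
The two circular modes now contribute separately, and together they cover the
whole real $k$ axis. The integral over that axis is given by the nonlinear
Plancherel identity \cite{FT,SWG,TT},
\begin{equation}
-\int_{-\infty}^{\infty}\ln\big(1-|z(t,k)|^2\big)\,dk=\pi\int_0^t|q|^2dt'~.
\label{planch}
\end{equation}

We include a short proof of this known identity, to fix its normalization and to
cover our class of $q$. For $\im k=-\eta\le0$, Eq.~(\ref{ric}) gives
\begin{equation}
\frac{d}{dt}\big(1-|z|^2\big)=4\eta|z|^2-2\re(\bar qz)\big(1-|z|^2\big)~.
\label{disc}
\end{equation}
Hence $|z|<1$ at all times. The function $\Lambda(k)=\int_0^t\bar qz\,dt'$ is thus
bounded and continuous in the closed lower half-plane, and holomorphic inside it.
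For real $k$, Eq.~(\ref{disc}) gives $2\re\Lambda=-\ln(1-|z|^2)\ge0$. Poisson's
formula then reads
\begin{equation}
2\eta\re\Lambda(-i\eta)=-\frac1\pi\int_{-\infty}^\infty
\frac{\eta^2}{k^2+\eta^2}\ln\big(1-|z(t,k)|^2\big)\,dk~.
\label{poisson}
\end{equation}
On the other hand,
$z(t',-i\eta)=\int_0^{t'}e^{-2\eta(t'-t'')}(q-\bar qz^2)\,dt''$. This implies
$|z|\le\sup|q|/\eta$, so the quadratic term contributes $O(\eta^{-3})$. As
$\eta\to\infty$, the function $2\eta z(t',-i\eta)$ therefore stays bounded and
tends to $q(t')$ wherever $q$ is continuous. By dominated convergence the left
side of (\ref{poisson}) tends to $\int_0^t|q|^2dt'$. Monotone convergence on the
right side gives (\ref{planch}).

Combining (\ref{F}), (\ref{avg}) and (\ref{planch}), we arrive at our first main
result. {\it For every waveform, every polarization and every time,}
\begin{equation}
\boxed{\ \int_0^\infty\overline{S_2}(t,\omega)\,d\omega
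=\frac{2\pi^2G}{c^3}\,F(t)\ }~.
\label{sumrule}
\end{equation}
Neither $m$ nor $\hbar$ appears. At a fixed frequency $\overline{S_2}$ receives
corrections of all even orders in the strain, but those beyond the second order
cancel in the integral. Reshaping a wave at fixed energy can only move the
averaged entanglement from one frequency to another.

This puts the quantum memory of Ref.~\cite{NMDK} on a general footing. Suppose
that a burst with $F>0$ ends at time $T$. Afterwards $z_R\propto e^{-2i\omega t}$
and $z_L\propto e^{2i\omega t}$, so $\nu$ is constant. The function $z(T,k)$ is
real analytic in $k$, and by (\ref{planch}) it does not vanish identically. Its
real zeros are therefore isolated. Also, (\ref{nu}) can be rewritten as
\begin{equation}
\nu^2-1=\frac{|e^{-4i\theta}z_R-\bar z_L|^2}{(1-|z_R|^2)(1-|z_L|^2)}~.
\end{equation}
If $z_R\ne0$, this vanishes for at most one $\theta$ modulo $\pi/2$. Thus {\it
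every burst leaves permanent entanglement, at all frequencies outside a discrete
set and for all pairs of axes with at most one exception.}

Two cases can be evaluated in closed form.

{\bf Case I: Soft oscillator} --
Take a linearly polarized burst that changes the strain by a net amount
$\Delta h=2\int_0^Tg\,dt$. At $k=0$ the solution of (\ref{ric}) is
$z=e^{i\psi}\tanh\int_0^tg\,dt'$. By continuity in $k$ and Eq.~(\ref{range}),
\begin{equation}
\lim_{\omega\to0}\ \max_\theta E_N=|\Delta h|~.
\end{equation}
In this limit the quantum memory equals the classical displacement memory.

{\bf Case II: Circular polarization} --
Take $q=g_0e^{-i\omega_gt}$, where $g_0=h_0\omega_g/2$ and $h_0\ll1$ is the strain
amplitude. The substitution $z\to e^{-i\omega_gt}z$ reduces (\ref{ric}) to the
problem with constant $q=g_0$ and with $k$ replaced by $k-\omega_g/2$. Solving
(\ref{AB}) with these constant coefficients gives
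\begin{equation}
\sinh r_{R,L}=g_0\left|\frac{\sinh\kappa_{R,L}t}{\kappa_{R,L}}\right|~,\qquad
\kappa_{R,L}^2=g_0^2-\Big(\omega\mp\frac{\omega_g}{2}\Big)^2~.
\end{equation}
For $|\omega-\omega_g/2|>g_0$ both $\kappa_j$ are imaginary. The entanglement then
collapses and revives, with $r_j$ returning to zero after each period
$\pi/|\kappa_j|$. For $|\omega-\omega_g/2|\le g_0$ it grows without bound. At
$\omega_g=2\omega$ we have $r_R=h_0\omega t$, and (\ref{range}) gives
\begin{equation}
|E_N-h_0\omega t|\le\frac{h_0}{\sqrt{4-h_0^2}}\qquad
\text{for all $t$ and all $\theta$}~.
\end{equation}

\section{Thermal noise and the energy threshold}\label{Sec5}

Now let the HO start in a thermal state with occupation number $\bar n>0$, and put
$N_0=1+2\bar n$. Without damping, the covariance matrix is $N_0$ times that of
Sec.~\ref{Sec3}. The smallest symplectic eigenvalue of its partial transpose is
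then $N_0e^{-\arcosh\nu}$, and
\begin{equation}
E_N=\max\{0,\ \arcosh\nu-\ln N_0\}~,
\end{equation}
with $\nu$ given by (\ref{nu}). So temperature never increases the entanglement
of the two physical modes. The enhancement reported in Ref.~\cite{DNM1} concerns
purities of reduced states, which do not measure that entanglement when the
two-mode state is mixed.

A real oscillator also stays in contact with its bath. We describe this by the
standard weak-damping master equation
\begin{equation}
\dot\rho=-\frac i\hbar[H,\rho]+\Gamma\sum_{j=1,2}
\Big((\bar n+1)\mathcal D[a_j]+\bar n\,\mathcal D[a_j^\dagger]\Big)\rho~,
\label{master}
\end{equation}
where $\mathcal D[a]\rho=a\rho a^\dagger-\frac12\{a^\dagger a,\rho\}$. The GW
coupling is kept in full, including its counter-rotating part. Let $F_{\min}$ be
the infimum of $F(t)$ over all waves $q$ and all times $t$ such that some pair of
perpendicular axes is entangled at time $t$. We shall compare it with
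\begin{equation}
F_0=\frac{c^3\Gamma}{2\pi G}\big[2\bar n-\ln(1+2\bar n)\big]~,
\qquad\text{using the parameter}\qquad
\delta=(1+4\bar n)\frac\Gamma\omega~.
\label{F0}
\end{equation}

{\bf Equations of motion} --
The dissipator in (\ref{master}) has the same form in terms of $b_R$ and $b_L$.
The state therefore remains a product of centered Gaussian states of these modes.
The moments $N_j$ and $M_j$, defined by the expectation values in (\ref{NM}), obey
\begin{equation}
\dot N_j=2\re(\bar qM_j)-\Gamma(N_j-N_0)~,\qquad
\dot M_j=-2i\omega_jM_j+2qN_j-\Gamma M_j~,
\label{mom}
\end{equation}
with $N_j(0)=N_0$ and $M_j(0)=0$. The covariance matrix of mode $j$ has
eigenvalues $N_j\pm|M_j|$. Its determinant $D_j=N_j^2-|M_j|^2$ satisfies
\begin{equation}
\dot D_j=2\Gamma(N_0N_j-D_j)\ge2\Gamma\sqrt{D_j}\,\big(N_0-\sqrt{D_j}\big)~.
\end{equation}
It follows that $D_j\ge N_0^2$, and hence $N_j\ge N_0$, at all times.

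We measure the squeezing below the thermal level by
\begin{equation}
\lambda_j=N_j-|M_j|~,\qquad y_j=\max\Big\{0,\frac{N_0}{\lambda_j}-1\Big\}~,\qquad
w_j=y_j\frac{M_j}{|M_j|}~,
\end{equation}
with $w_j=0$ when $y_j=0$. Drop the index for a moment and suppose that $y>0$.
Since $N\ge N_0$,
\begin{equation}
\frac{|M|}{N}=1-\frac\lambda N\ge1-\frac{\lambda}{N_0}=\frac{y}{1+y}>0~.
\label{ratio}
\end{equation}
Write $M=|M|e^{i\varphi}$ and $qe^{-i\varphi}=\alpha+i\beta$. Equations
(\ref{mom}) give $\dot\lambda=-2\alpha\lambda-\Gamma(\lambda-N_0)$, and so
\begin{equation}
\dot y=(1+y)(2\alpha-\Gamma y)~,\qquad
\dot\varphi=-2\omega_j+\frac{2\beta N}{|M|}~.
\label{ydot}
\end{equation}
Together with (\ref{ratio}), this yields
\begin{equation}
|\dot w_j+2i\omega_jw_j|\le(1+y_j)(2|q|+\Gamma y_j)~.
\label{wdot}
\end{equation}
The function $w_j$ is continuous, and on finite time intervals its derivative is
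bounded wherever $w_j\ne0$. It is therefore locally Lipschitz, with $\dot w_j=0$
almost everywhere on its zero set. Thus (\ref{wdot}) and the differential relations
below hold almost everywhere, and may be integrated.

Introduce the convex increasing function $f(y)=y-\ln(1+y)$ on $y\ge0$, and set
\begin{equation}
\Phi=f(y_R)+f(y_L)~,\qquad s=w_R+w_L~,\qquad
\ell=\Gamma(y_R^2+y_L^2)~,\qquad p=\frac{|q|^2}{\Gamma}~.
\end{equation}
Since $f'(y)=y/(1+y)$, Eq.~(\ref{ydot}) gives the balance law
\begin{equation}
\dot\Phi=2\re(q\bar s)-\ell~.
\label{balance}
\end{equation}
With $\Phi_*=2f(2\bar n)$, the definitions (\ref{F}) and (\ref{F0}) read
\begin{equation}
\frac{F(t)}{F_0}=\frac1{\Phi_*}\int_0^tp\,dt'~.
\label{FF0}
\end{equation}

{\bf What entanglement requires} --
We use two published facts. A two-mode Gaussian state with positive partial
transpose is separable \cite{Simon}. A passive transformation can give a Gaussian
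state a non-positive partial transpose only if the two smallest eigenvalues of its
covariance matrix have a product less than one (Proposition 1 of \cite{WEP}).

The passage from $(b_R,b_L)$ to any pair of perpendicular axes is passive. If the
two smallest eigenvalues belong to the same circular mode, their product is
$D_j\ge1$. Entanglement therefore requires $\lambda_R\lambda_L<1$. This implies
$(1+y_R)(1+y_L)>N_0^2$, and hence $y_R+y_L>4\bar n$ by the inequality of
arithmetic and geometric means. Since $f$ is convex and increasing,
\begin{equation}
\text{entanglement of some pair of axes}\quad\Longrightarrow\quad\Phi>\Phi_*~.
\label{need}
\end{equation}
Convexity and $f(0)=0$ also give $f(4\bar n)\ge\Phi_*$. So as long as
$\Phi\le\Phi_*$, we have
\begin{equation}
y_R,\,y_L\le4\bar n~.
\label{apriori}
\end{equation}

{\bf The cross term} --
The two modes rotate in opposite senses, which limits how efficiently one wave can
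drive both. To make this quantitative, put $J=w_R\bar w_L$, so that
$\Gamma|s|^2=\ell+2\Gamma\re J$. Assume (\ref{apriori}) and write $K=1+4\bar n$.
By (\ref{wdot}), $\dot J=-4i\omega J+\mathcal R$, where
\begin{equation}
|\mathcal R|\le K\big[2|q|(y_R+y_L)+2\Gamma y_Ry_L\big]\le2K(p+\ell)~.
\end{equation}
Here we used $2|q|y_j\le p+\Gamma y_j^2$ and $2\Gamma y_Ry_L\le\ell$. Define
$C=(\Gamma/2\omega)\im J$ and $\mathcal E=(\Gamma/2\omega)\im\mathcal R$. Then
$\dot C=-2\Gamma\re J+\mathcal E$, and therefore
\begin{equation}
\Gamma|s|^2=\ell-\dot C+\mathcal E~,\qquad
|\mathcal E|\le\delta\,(p+\ell)~,\qquad |C|\le\frac\delta2\,\Phi~.
\label{cross}
\end{equation}
The last bound follows from $f(y_j)\ge y_j^2/2K$, which gives $|J|\le K\Phi$.

{\bf Lower bound} --
Consider any wave that creates entanglement. By (\ref{need}) there is an earlier
time $t_*$ at which $\Phi$ first equals $\Phi_*$, and (\ref{apriori}) holds on
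$[0,t_*]$. We insert the inequality
$2\re(q\bar s)\le(1+\delta)p+\Gamma|s|^2/(1+\delta)$ in (\ref{balance}) and use
(\ref{cross}):
\begin{equation}
\dot\Phi+\frac{\dot C}{1+\delta}
\le(1+\delta)p+\frac{\ell+\delta(p+\ell)}{1+\delta}-\ell\le(1+2\delta)\,p~.
\end{equation}
Both $\Phi$ and $C$ vanish at $t=0$, so integration gives
\begin{equation}
\int_0^{t_*}p\,dt\ge\frac{1-\delta/2}{1+2\delta}\,\Phi_*
\ge\Big(1-\frac{5\delta}2\Big)\Phi_*~.
\label{lower}
\end{equation}
There is also a bound independent of $\delta$. Since $\Gamma|s|^2\le2\ell$, we have
$\dot\Phi\le2p+\frac12\Gamma|s|^2-\ell\le2p$, and hence
\begin{equation}
\int_0^{t_*}p\,dt\ge\tfrac12\Phi_*~.
\label{half}
\end{equation}

{\bf Waves that attain the bound} --
Let $\delta\le1/12$ and take $q$ real, so that the wave is plus polarized. Then
$N_L=N_R$ and $M_L=\bar M_R$. Consequently $y_L=y_R\equiv y$, and $s=2\re w_R$ is
real. The axes at $\theta=\pi/4$ and $3\pi/4$ have $N_\theta=N_R$, $M_\theta=0$,
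$\langle a_{\pi/4}^\dagger a_{3\pi/4}\rangle=0$ and
$2|\langle a_{\pi/4}a_{3\pi/4}\rangle|=|M_R|$. This is a two-mode squeezed thermal
state, whose partial transpose has smallest symplectic eigenvalue $\lambda_R$. It is
entangled precisely when $y>2\bar n$.

First apply a constant $q>0$ for a short time $t_0$. By (\ref{mom}),
$\lambda_R=N_0(1-2qt_0)+O(t_0^2)$. This gives $0<y<2\bar n$ at an arbitrarily small
cost in fluence. For $t>t_0$ choose
\begin{equation}
q=\Gamma s~.
\label{opt}
\end{equation}
No measurement is involved here. Equations (\ref{mom}) and (\ref{opt}) form a closed
system, smooth where $y>0$, and its solution prescribes a waveform in advance. While
$y\le4\bar n$ the function $q$ is bounded, so the solution cannot blow up.

With this choice $p=\Gamma|s|^2\le2\ell$ and $\dot\Phi=2p-\ell$. Put
$\Psi=\Phi+2C$. As long as $y\le4\bar n$, Eq.~(\ref{cross}) gives
\begin{equation}
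\dot\Psi=\ell+2\mathcal E\ge(1-6\delta)\,\ell~,\qquad
(1-\delta)\Phi\le\Psi\le(1+\delta)\Phi~.
\label{Psi}
\end{equation}
Since $f(y)\le y^2/2$, we have $\ell\ge2\Gamma\Phi$. Hence $\Psi$ grows at least
exponentially. So $y$ stays positive and reaches any given value
$y_1\in(2\bar n,4\bar n)$ at a finite time $t_1$, when the state is entangled.
Integrating (\ref{Psi}), we find
$\int_{t_0}^{t_1}\ell\,dt\le2f(y_1)(1+\delta)/(1-6\delta)$. Finally
$p=\frac12(\dot\Phi+\ell)$, so that
\begin{equation}
\int_{t_0}^{t_1}p\,dt\le f(y_1)\Big(1+\frac{1+\delta}{1-6\delta}\Big)
\le(1+7\delta)\,2f(y_1)~.
\label{upper}
\end{equation}
As $y_1\to2\bar n$, the right side tends to $(1+7\delta)\Phi_*$.

Equations (\ref{FF0}), (\ref{lower}), (\ref{half}) and (\ref{upper}) prove our
second main result. {\it For all values of the parameters $F_{\min}\ge F_0/2$,
and for $\delta\le1/12$,}
\begin{equation}
\boxed{\ \Big(1-\frac{5\delta}{2}\Big)F_0\le F_{\min}\le(1+7\delta)\,F_0~,\qquad
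F_0=\frac{c^3\Gamma}{2\pi G}\big[2\bar n-\ln(1+2\bar n)\big]\ }~.
\label{threshold}
\end{equation}
The two bounds meet when the quality factor $Q=\omega/\Gamma$ is much larger than
$1+4\bar n$. In that limit linear polarization is optimal, and no choice of chirp,
ellipticity or duration lowers the cost. For a bath at temperature $\mathcal T$
with $1\ll\bar n\ll Q$, the threshold reduces to
\begin{equation}
F_{\min}\simeq\frac{c^3}{\pi G}\,\frac{k_B\mathcal T}{\hbar Q}~.
\label{hot}
\end{equation}

\section{Discussion}\label{Sec6}

We have determined the entanglement that a classical GW produces in an isotropic
oscillator, without expanding in the strain or restricting the polarization. The
purity found in Ref.~\cite{NMDK} is the lowest-order term of Eq.~(\ref{nu}) for one
polarization and one pair of axes. The general solution shows that the effect is
governed by the energy of the wave. For an isolated oscillator, the fluence fixes
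the averaged entanglement integrated over frequency. For an oscillator in a thermal
bath, the fluence must exceed a definite threshold before any entanglement appears.

We close with some remarks on the scope of these results.
\begin{itemize}
\item The threshold excludes an observation with astrophysical sources in this
model. For $\mathcal T=10$~mK and $Q=10^{10}$, Eq.~(\ref{hot}) gives about
$2\times10^{34}~{\rm J/m^2}$. GW150914 radiated about $3M_\odot c^2$ at a distance of
about $410$~Mpc \cite{LIGO}, which corresponds to roughly
$3\times10^{-4}~{\rm J/m^2}$. A long interferometer arm does not help. Moving the
center of the trap adds only terms linear in $X$ and $P$, and these leave the
covariance matrix unchanged.

\item Equation (\ref{threshold}) assumes the bath (\ref{master}), an initial state
in equilibrium with it, and no other drive. Detectors that are precooled, squeezed
or monitored are not covered. The proof uses only Eq.~(\ref{mom}). It therefore also
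gives the least value of $\int|q|^2dt$ for a laboratory parametric drive that obeys
those equations.

\item The wave acts here as a direct coupling between two modes of one particle.
The entanglement it creates says nothing about whether gravity is quantized, and it
does not conflict with Refs.~\cite{Bose,Marletto}. It does bear on proposals that
take separability under classical waves as their baseline \cite{NM,DNM2,Nandi26}. By
(\ref{range}), an oscillator starting in its ground state has no separable pair of
axes once $r_R\ne r_L$. Such proposals must therefore control the polarization of
the wave as well as the alignment of the detector.
\end{itemize}

\appendix
\section{Terms of second order in the strain}

The Hamiltonian (\ref{H}) comes from linearized gravity, so one should ask whether
it is meaningful to solve it to all orders. In an exact vacuum plane wave, written
in Brinkmann coordinates, the tidal acceleration is $\mathsf KX$, where
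$\mathsf K(t)$ is an arbitrary symmetric traceless matrix \cite{ZDGH}. Take
$\mathsf K=\dot{\mathsf g}$, with $q$ continuously differentiable and
$q(0)=q(T)=0$. A nonrelativistic trapped particle then obeys
$\ddot X=(-\omega^2+\dot{\mathsf g})X$.

Define $P=m(\dot X-\mathsf gX)$, which equals the kinetic momentum before and after
the burst. Since $\mathsf g^2$ is $|q|^2$ times the identity,
\begin{equation}
\dot X=P/m+\mathsf gX~,\qquad \dot P=-m\omega^2X-\mathsf gP-m|q|^2X~.
\end{equation}
Only the last term is absent from the equations generated by (\ref{H}). In
dimensionless quadratures it adds to the generator a matrix $\mathsf B$ of norm
$|q|^2/\omega$.

Let $\mathsf S$ be the phase-space propagator of (\ref{H}). Then
$\|\mathsf S^{\pm1}\|=e^{r}$, with $r=\max(r_R,r_L)$. The corrected propagator is
$\mathsf S\mathsf W$, where
$\dot{\mathsf W}=\mathsf S^{-1}\mathsf B\mathsf S\mathsf W$. Gr\"onwall's
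inequality gives
\begin{equation}
\|\mathsf W^{\pm1}(T)\|\le e^{\Delta}~,\qquad
\Delta=\frac1\omega\int_0^Te^{2r(t)}|q|^2dt~.
\end{equation}
The final covariance matrices $V=\mathsf S\mathsf S^{\top}$ and
$V'=\mathsf S\mathsf W\mathsf W^{\top}\mathsf S^{\top}$ thus satisfy
$e^{-2\Delta}V\le V'\le e^{2\Delta}V$. The same inequalities hold for their
one-mode blocks and for their partial transposes. The smallest symplectic eigenvalue
of a positive matrix $U$ is the largest $\mu$ for which $U+i\mu\sigma\ge0$, where
$\sigma$ is the symplectic form. It is therefore monotone and homogeneous in $U$, and
we conclude that
\begin{equation}
|S_2'-S_2|\le2\Delta~,\qquad |E_N'-E_N|\le2\Delta~.
\end{equation}

For the resonant wave of Case II, $\Delta\le h_0e^{2r(T)}\,h_0\omega T$ while
$E_N\simeq h_0\omega T$. The all-orders result is thus reliable as long as
$e^{2r}\ll1/h_0$, whereas second-order perturbation theory needs $r\ll1$. This
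estimate is not uniform as $\omega\to0$. We therefore claim the sum rule
(\ref{sumrule}) and the limit in Case I as exact statements only for the
Hamiltonian (\ref{H}).

\end{document}
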